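\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Rist}{Rist}
\newcommand{\MF}{\mathcal{MF}}

\title[Universality of branch groups in $\MF$]{Universality of branch groups without maximal subgroups of infinite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finitely generated residually finite group embeds into a finitely generated just-infinite branch group whose maximal subgroups all have finite index. Periodic groups embed into periodic groups of this kind, and $p$-groups into $p$-groups. In particular, such branch groups may contain free subgroups, and may be non-amenable $p$-groups. We also show that the property is not determined by the profinite completion, even among periodic just-infinite branch groups.
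\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Overview}

Let $\MF$ be the class of groups in which every maximal subgroup has finite index. For finitely generated linear groups, membership in $\MF$ is a severe restriction. By Margulis and So\u\i fer \cite{MS81} it is equivalent to virtual solubility, hence to the absence of non-abelian free subgroups. Pervova \cite{Per05} discovered that $\MF$ also contains branch groups, among them the Grigorchuk group and the periodic GGS groups. Her motivation was a conjecture of Kaplansky on modular group algebras, for which Passman had shown that a counter-example must be a $p$-group with all maximal subgroups normal of index $p$; see the account in \cite{GP24}.

Pervova's method has since been extended to larger families, see for instance \cite{AKT16,Fra20,KT18}. Garciarena and Petschick \cite{GP24} turned it into a criterion for constant spinal groups. With it they found branch groups in $\MF$ having non-normal maximal subgroups or insoluble finite quotients. In the opposite direction, branch groups outside $\MF$ were found by Bondarenko \cite{Bon10} and by Francoeur and Garrido \cite{FG18}, and periodic ones in \cite{GP24}; see also \cite{Pet25,RT26}.

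The positive results just listed rest on the contraction of word length in groups of a very particular shape. They leave open how much membership in $\MF$ really restricts a branch group, and in particular whether some part of the theorem of Margulis and So\u\i fer survives. Branch groups are residually finite, and so are their subgroups. We show that this is the only restriction on the finitely generated subgroups.

\subsection*{Results on containment in $\MF$}

\begin{theorem}\label{thm:A}
Every finitely generated residually finite group $L$ embeds into a finitely generated just-infinite branch group $G\in\MF$. If $L$ is periodic, then $G$ may be chosen periodic. Moreover, there are groups $G=G_0,G_1,G_2,\dots$ and finite sets $X_n$ with $|X_n|\geq5$ such that
\[
G_n=G_{n+1}\wr\Alt(X_n)\qquad\text{for all } n\geq 0.
\]
\end{theorem}

By Wilson's embedding theorem \cite{Wil80}, the first assertion extends to all countable residually finite groups.

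Two questions in \cite{GP24} ask for finitely generated branch groups in $\MF$ whose local actions are all non-regular, respectively all perfect. Theorem~\ref{thm:A} provides both at once, on trees of non-constant valency. Its last assertion should be compared with Bondarenko's argument, by which a \emph{perfect} group of that shape never lies in $\MF$. Our groups have commutator factor group of order $9$.

A second construction treats $p$-groups, that is, groups in which every element has order a power of the prime $p$.

\begin{theorem}\label{thm:B}
Every finitely generated residually finite $p$-group embeds into a finitely generated just-infinite branch $p$-group in which every maximal subgroup is normal of index $p$.
\end{theorem}

Thus Passman's necessary condition places no restriction on the subgroups of a residually finite $p$-group. Theorem~\ref{thm:B} does not decide Kaplansky's conjecture itself.

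Applying the two theorems to a free group and to Ershov's non-amenable residually finite $p$-groups \cite{Ers11} gives the following. We know of no earlier examples of either kind.

\begin{corollary}
The class $\MF$ contains a finitely generated branch group with a non-abelian free subgroup. For every prime $p$, it contains a finitely generated non-amenable branch $p$-group.
\end{corollary}

\subsection*{Results on non-containment in $\MF$}

Finite quotients do not determine membership in $\MF$ either.

\begin{theorem}\label{thm:C}
The group $G$ in Theorem~\ref{thm:A} may be chosen to be a proper subgroup of a finitely generated just-infinite branch group $G^+\notin\MF$, in such a way that the inclusion induces an isomorphism of profinite completions. If $L$ is periodic, so is $G^+$.
\end{theorem}

The closest earlier embedding theorem is due to Kionke and Schesler \cite{KS24}. They embed every finitely generated residually finite group into a perfect branch group, and their result is the first step towards Theorem~\ref{thm:A}. Directed subgroups acting through growing finite quotients were used by Segal \cite{Seg01}. We build the tree one layer at a time and meet countably many requirements in turn, as is done for groups of other kinds in \cite{EJ13,OO08}. The completion of partial actions goes back to M.~Hall \cite{Hal49}. The passage from projections to the whole group is Pervova's idea, in the general form proved by Francoeur \cite{Fra20}.

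\subsection*{Organisation}

Section~\ref{sec:2} contains the preliminaries. Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections~\ref{sec:3}, \ref{sec:4} and \ref{sec:5}, respectively. Section~\ref{sec:4} does not depend on Section~\ref{sec:3}.

\section{Rooted trees and towers of wreath recursions}\label{sec:2}

\subsection{Notation}

Groups act on the right unless stated otherwise, and $g^h=h^{-1}gh$. For an element $g$ of a free product, $\ell(g)$ is the number of letters in a cyclically reduced conjugate of $g$, a letter being a non-trivial element of a factor. We call $g$ \emph{elliptic} if $\ell(g)\leq1$, that is, if $g$ is conjugate into a factor.

\subsection{Wreath recursions}

Let $X$ be a finite set. A \emph{recursion} is a homomorphism $\psi\colon\Gamma\to\Lambda\wr\Sym(X)$. It amounts to an action of $\Gamma$ on $X$ together with \emph{sections} $g|_x\in\Lambda$ satisfying
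\[
(gh)|_x=g|_x\,h|_{xg}.
\]
On a free product, a recursion may be prescribed on each factor separately. We write $(x:\lambda)$ for the element of $\Lambda^X$ with entry $\lambda$ at $x$ and trivial entries elsewhere. A permutation with trivial sections is called \emph{rooted}.

If the cycle of $g$ through $x$ has length $k$, the \emph{stabilised section} of $g$ at $x$ is $g\|_x=g^k|_x$. Up to conjugacy it depends only on the cycle. Conjugate elements have the same stabilised sections up to conjugacy. The \emph{projection} of a subgroup $H\leq\Gamma$ at $x$ is the subgroup
\[
H_x=\{h|_x\mid h\in H,\ xh=x\}\leq\Lambda .
\]
It contains $h\|_x$ for all $h\in H$. Projections at points of the same $H$-orbit are conjugate.

\subsection{Towers}

A \emph{tower} is a sequence of recursions
\[
\psi_n\colon\Gamma_n\to\Gamma_{n+1}\wr\Sym(X_n),\qquad n\geq0,
\]
with $\Gamma_n$ finitely generated and $|X_n|\geq2$. For $m>n$, composition gives a recursion from $\Gamma_n$ to $\Gamma_m\wr\Sym(X_n\times\dots\times X_{m-1})$. We speak of sections and projections \emph{at depth $m$}. They satisfy $g\|_{vw}=(g\|_v)\|_w$ and $H_{vw}=(H_v)_w$.

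Thus $\Gamma_n$ acts on the rooted tree with layers $X_n\times\dots\times X_{m-1}$. We write $G_n$ for the group of tree automorphisms so obtained, and call $G=G_0$ the \emph{group of the tower}.

Recall that the rigid layer stabiliser $\Rist_G(n)$ is generated by the elements of $G$ that are supported below a single vertex of the $n$th layer. A group acting transitively on all layers is \emph{branch} if each $\Rist_G(n)$ has finite index.

We call a tower \emph{full} if, for all $n$,
\begin{itemize}
\item $\Gamma_n$ is transitive on $X_n$ and its projections are equal to $\Gamma_{n+1}$, and
\item $\psi_n(\Gamma_n)$ has finite index in $\Gamma_{n+1}\wr\Sym(X_n)$.
\end{itemize}
Both conditions pass to compositions. Hence the group $G$ of a full tower is a finitely generated branch group, and $G_v=G_n$ for every vertex $v$ of depth $n$.

\subsection{Maximal subgroups of branch groups}

A subgroup $H\leq G$ is \emph{prodense} if $HN=G$ for every non-trivial normal subgroup $N$. We use two known results.

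\begin{theorem}[{\cite[Theorem~4 and its proof]{Gri00}}]\label{thm:gri}
Every non-trivial normal subgroup of a branch group $G$ contains $\Rist_G(n)'$ for some $n$. In particular, $G$ is just-infinite if every $\Rist_G(n)$ has finite commutator factor group, for instance if $G$ is finitely generated and periodic.
\end{theorem}

\begin{theorem}[{\cite[Theorem~3.2]{Fra20}}]\label{thm:fra}
If $H$ is a proper prodense subgroup of a branch group $G$, then $H_v\neq G_v$ for every vertex $v$.
\end{theorem}

\begin{proposition}\label{prop:crit}
Let $G$ be the group of a full tower, and assume that $G\notin\MF$. Then $\Gamma_0$ has a subgroup $M$ that maps onto every finite quotient of $\Gamma_0$ and satisfies $M_v\neq\Gamma_n$ for all $n$ and all vertices $v$ of depth $n$.
\end{proposition}

\begin{proof}
Let $\overline M$ be a maximal subgroup of infinite index in $G$. By Theorem~\ref{thm:gri}, the proper quotients of $G$ are finitely generated and virtually abelian, so they lie in $\MF$. Hence $\overline M$ contains no non-trivial normal subgroup, and by maximality it is prodense.

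Its preimage $M$ is a maximal subgroup of infinite index in $\Gamma_0$, so it supplements every normal subgroup of finite index. The image of $M_v$ in $G_n$ is $\overline M_v$, which is proper by Theorem~\ref{thm:fra}.
\end{proof}

\section{Layered groups with all maximal subgroups of finite index}\label{sec:3}

\subsection{General strategy}

By \cite{KS24}, every finitely generated residually finite group embeds into a finitely generated perfect branch group, which may be taken periodic if the given group is. So we assume throughout this section that $L$ is non-trivial, finitely generated, perfect and residually finite.

Let $A=\langle a\rangle$ and $B=\langle b\rangle$ have order $3$, and put $T=\Alt(5)$ and $D=L\times\Alt(5)$. We work with
\[
\Gamma=L*T*A*B\ \leq\ \Delta=D*T*A*B .
\]
The larger group is needed only for Theorem~\ref{thm:C}. Note that $\Gamma$ is a retract of $\Delta$. Both groups have commutator factor group $A\times B$, and we write $\delta\colon\Delta\to A\times B$ for the natural map.

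We construct a tower with $\Gamma_n=\Gamma$ for all $n$ that has three properties.
\begin{enumerate}
\item The stabilised sections of any given element eventually become elliptic. Using $\delta$, this shows that a subgroup $M$ as in Proposition~\ref{prop:crit} has a projection containing conjugates of $a$ and $b$.
\item The elements $a$ and $b$ have exactly one fixed point on each layer. Counting modulo $3$, conjugates of $a$ and $b$ can then never be separated by passing to projections.
\item Every subgroup generated by a conjugate of $a$ and a conjugate of $b$ eventually has a projection equal to $\Gamma$.
\end{enumerate}
The second property is what allows us to control subgroups $M$ that are not finitely generated. It keeps a pair of conjugates together until we reach the layer at which that pair is dealt with.

\subsection{Admissible recursions}

\begin{definition}
A recursion $\psi\colon\Delta\to\Delta\wr\Alt(X)$ with $|X|\geq5$ is \emph{admissible} if the following hold.
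\begin{enumerate}
\item[(R1)] $\psi(\Gamma)=\Gamma\wr\Alt(X)$ and $\psi(\Delta)=\Delta\wr\Alt(X)$.
\item[(R2)] Each factor $F\in\{D,T,A,B\}$ fixes a point $z_F$, its \emph{mark}. For all $f\in F$ we have $f|_{z_F}=f$, and $f\|_x=1$ for $x\neq z_F$.
\item[(R3)] The only fixed point of $a$ is $z_A$, and the only fixed point of $b$ is $z_B$.
\end{enumerate}
It is \emph{plain} if moreover $f|_x=1$ for all factors $F$, all $f\in F$ and all $x\neq z_F$.
\end{definition}

\begin{lemma}\label{lem:adm}
Let $\psi$ be admissible.
\begin{enumerate}
\item The stabilised sections of an elliptic element are elliptic.
\item For $g\in\Delta$ we have $\delta(g)=\prod_x\delta(g\|_x)$, where $x$ runs through representatives of the cycles of $g$.
\item If $H\leq\Gamma$ contains a conjugate of $a$ and a conjugate of $b$, then so does $H_x$ for some $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (R2). The product in (2) equals $\prod_{x\in X}\delta(g|_x)$. This is a homomorphism in $g$, and by (R2) it agrees with $\delta$ on each factor.

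For (3), let $a',b'\in H$ be the given conjugates. Each has one fixed point, and its other cycles have length $3$. So exactly one $H$-orbit has size not divisible by $3$, and this orbit contains both fixed points. The sections of $a'$ and $b'$ at their fixed points are conjugate to $a$ and $b$. Any point $x$ of the orbit will therefore do.
\end{proof}

\subsection{Completing partial actions}

A cycle of length $3$ is called a \emph{triangle}.

\begin{definition}
A \emph{seed} is a finite set $\Theta$ with permutations $a$ and $b$, each defined on a subset of $\Theta$ and consisting of triangles, and with sections $a|_x,b|_x\in\Gamma$ where defined. We require the following.
\begin{enumerate}
\item[(S1)] The product of the sections around each triangle is trivial.
\item[(S2)] Any two points are joined by a sequence of steps $x\mapsto xs$ with $s\in\{a^{\pm1},b^{\pm1}\}$ and $s|_x=1$.
\item[(S3)] There is a point at which $a$ or $b$ is undefined.
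\end{enumerate}
A seed may also prescribe one of the marks $z_D,z_T,z_A$. If it prescribes $z_A$, then $a$ is defined to fix this point with section $a$, and (S3) must still hold.

A \emph{completion} is an admissible recursion on a set $X\supseteq\Theta$ with the following properties. It extends these data, $D$ and $T$ fix $\Theta$ pointwise, and the marks not prescribed lie outside $\Theta$. Apart from the marks, its only non-trivial sections of letters are those given by the seed.
\end{definition}

\begin{lemma}\label{lem:complete}
For every seed and every $d\in D\smallsetminus\{1\}$ there is a completion in which $d$ moves a point.
\end{lemma}

\begin{proof}
Choose a finite quotient $\overline D$ of $D$ in which $d$ and $L$ have non-trivial images. At a point as in (S3), attach a long chain of triangles that belong alternately to $a$ and to $b$. Each triangle shares one point with its predecessor and brings two new points. Let $X$ be the resulting set, with the length of the chain chosen so that $|X|\equiv1\pmod 3$.

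If the chain is long enough, we can make the following choices among the new points.
\begin{itemize}
\item We choose the missing marks, all distinct, with $a$ so far undefined at $z_A$ and $b$ so far undefined at $z_B$.
\item We choose a set $Y$ consisting of the five points of two consecutive triangles and containing no mark.
\item We choose a set $O$ of $|\overline D|$ points that contains no mark and meets $Y$ in exactly one point $y$.
\end{itemize}
Let $a$ fix $z_A$. The number of points where $a$ is still undefined is divisible by $3$, and we arrange them into triangles arbitrarily. Do the same for $b$. Let $T$ act as $\Alt(Y)$, let $D$ act on $O$ by the regular action of $\overline D$, and let both fix all other points. Give each factor the sections at its mark required by (R2), and make all sections not yet defined trivial.

By (S1) this defines a recursion $\psi$ satisfying (R2) and (R3). All permutations are even, because $D$ and $T$ are perfect and $a,b$ have order $3$. It remains to prove (R1). Put $W=\psi(\Gamma)$, a subgroup of $\Gamma\wr\Alt(X)$.

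\emph{The group $W$ contains the rooted group $\Alt(X)$.} Choose $l\in L$ with $y'=yl\neq y$, and let $t\in T$ act as a $3$-cycle $(y\ y_1\ y_2)$. Then $t^l$ acts as $(y'\ y_1\ y_2)$. Both $t$ and $t^l$ have section $t$ at $z_T$ and trivial sections elsewhere. So $\psi(t^{-1}t^l)$ is the rooted $3$-cycle $(y\ y'\ y_1)$. Its conjugates under $\psi(T)$ are rooted and generate $\Alt(Y\cup\{y'\})$.

Let $Z\supseteq Y$ be maximal such that $W$ contains the rooted group $\Alt(Z)$, and suppose that $Z\neq X$. By (S2) and the construction of the chain, there are $u\in Z$ and $s\in\{a^{\pm1},b^{\pm1}\}$ with $us\notin Z$ and $s|_u=1$. Let $u_1,u_2$ be two points of a triangle of $s$ contained in $Y$. The sections of $s$ at $u,u_1,u_2$ are trivial. Hence conjugation by $\psi(s)$ takes the rooted cycle $(u\ u_1\ u_2)$ to the rooted cycle $(us\ \,u_1s\ \,u_2s)$. So $W$ contains $\Alt(Z\cup\{us\})$, a contradiction.

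\emph{The group $W$ contains $\Gamma^X$.} By the first step, $W$ contains the vector of sections of every element of $\Gamma$, and we may permute coordinates by $\Alt(X)$. Thus $W\cap\Gamma^X$ projects onto $\Gamma$ in every coordinate. It follows that
\[
K=\{\gamma\in\Gamma\mid (x:\gamma)\in W\}
\]
is a normal subgroup of $\Gamma$ that does not depend on $x$. It contains $L$ and $T$.

The vector of sections of $a$ has entry $a$ at $z_A$ and trivial entries on $Y$. Dividing it by its conjugate under $(z_A\ y_1\ y_2)$ leaves $(z_A:a)(y_1:a^{-1})$. Hence $W$ contains $(x:a)(x':a^{-1})$ for all $x\neq x'$, and likewise for $b$. Taking a commutator of two such elements whose supports share one point gives $[a,b]\in K$. Therefore $\Gamma'\leq K$.

Modulo $(\Gamma')^X$, the group $W$ contains all vectors in $(A\times B)^X$ whose entries have trivial product. By (S1), it also contains vectors whose entries have product $a$ and $b$, respectively. So $\Gamma^X\leq W$.

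Finally, $\psi(\Delta)$ contains $W$ and the elements $(z_D:f)$ for $f\in D$, so it equals $\Delta\wr\Alt(X)$.
\end{proof}

\subsection{Shortening an element}

Let $U$ be a torsion-free subgroup of infinite index in $A*B$. Then $a$ and $b$ act without fixed points on the infinite set $U\backslash(A*B)$. Hence every finite connected union of triangles in this set, with trivial sections, is a seed. A word in the letters of $\Delta$ traces a path in $U\backslash(A*B)$, where the letters from $D$ and $T$ do not move. We write $g\mapsto\overline g$ for the retraction $\Delta\to A*B$.

Under a plain recursion, each letter of a cyclically reduced word $g$ is read at its mark from exactly one starting point. It therefore contributes to the stabilised section of exactly one cycle, and we say that this cycle \emph{collects} the letter. Put $\mu(g)=\max\{\ell(g)-1,0\}$. Summing over representatives of the cycles of $g$, we obtain
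\begin{equation}\label{eq:mu}
\sum_x\mu(g\|_x)\leq\mu(g).
\end{equation}
The inequality is strict if some cycle collects some, but not all, of the letters.

\begin{lemma}\label{lem:split}
If $g\in\Delta$ is not elliptic, there is a seed all of whose completions are plain and make the inequality \eqref{eq:mu} strict.
\end{lemma}

\begin{proof}
We may assume that $g$ is cyclically reduced. It has letters from at least two factors. So it suffices to find a seed, with trivial sections on its triangles, that contains a cycle of $g$ collecting at least one letter and prescribes only one mark.

Suppose first that $g$ has a letter from $F\in\{D,T\}$. Permuting the word cyclically, we may take this to be the first letter. The group $U=\langle\overline g^{\,3}\rangle$ is torsion-free and of infinite index in $A*B$. The word $g^3$ traces a closed path at the coset $z=U$. Let $\Theta$ consist of one triangle through $z$ and all triangles used by this path, and prescribe $z_F=z$. In any completion, the cycle of $g$ through $z$ follows the path. It collects the first letter, and no letter from another factor.

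Now suppose that $g\in A*B$. We may write $g=a^{\varepsilon}u$, where $\varepsilon=\pm1$ and the reduced word $u$ begins and ends with a power of $b$. Put $h=ua^\varepsilon u$, so that $g^2=a^\varepsilon h$. An elliptic reduced word has the form $wxw^{-1}$ with $x$ a letter. Since $A*B$ has no involutions, $u\neq u^{-1}$, so $h$ is not elliptic and has infinite order.

Let $U=\langle h\rangle$, and let $\Theta$ be the union of the triangles used by the closed path that $h$ traces at $z=U$. These triangles form a necklace of at least two triangles, together with a possibly empty tail. The point $z$ is the end of the tail, or the third corner of a triangle of the necklace if the tail is empty. As $h$ begins and ends with a power of $b$, the permutation $a$ is undefined at $z$ within $\Theta$. Prescribe $z_A=z$. Condition (S3) holds at the third corner of another triangle of the necklace.

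In any completion, $g^2$ traces a closed path at $z$ inside $\Theta$. So the cycle of $g$ through $z$ collects the first letter, and no power of $b$.
\end{proof}

\subsection{Enlarging a subgroup}

\begin{lemma}\label{lem:enlarge}
Let $H\leq\Gamma$ contain a conjugate of $a$ and a conjugate of $b$. There are a seed $\Theta$ and a point $z\in\Theta$ such that $H_z=\Gamma$ in every completion.
\end{lemma}

\begin{proof}
The image $\overline H\leq A*B$ maps onto $A\times B$. By the Kurosh subgroup theorem it is a free product of at least two cyclic groups, each of order $3$ or infinite. So it contains a non-abelian free group. Let $\gamma_1,\dots,\gamma_r$ generate $\Gamma$. Inside the commutator subgroup of that free group, choose a free subgroup $U$ of rank $r$. It has infinite index in $A*B$. Choose $h_1,\dots,h_r\in H$ whose images form a basis of $U$.

Let $\Theta$ be the union of the triangles in $U\backslash(A*B)$ used by the closed paths that the words $h_i$ trace at $z=U$. Consider the bipartite graph joining each triangle to its three points. For the whole coset space, this graph is the quotient by $U$ of the subdivided Bass--Serre tree of $A*B$, so it has fundamental group $U$. The subgraph belonging to $\Theta$ carries a basis of $U$, so it too has fundamental group $U$.

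Choose a spanning tree of this subgraph. Label each edge $(x,\tau)$ by an element $\lambda(x,\tau)\in\Gamma$, trivial on the spanning tree, so that the induced homomorphism $U\to\Gamma$ sends $\overline h_i$ to $\gamma_i$. For $s\in\{a,b\}$ and a point $x$ of a triangle $\tau$ of $s$, put
\[
s|_x=\lambda(x,\tau)\,\lambda(xs,\tau)^{-1}.
\]
Then (S1) is clear, (S2) holds along the spanning tree, and (S3) holds because $U$ has infinite index. We prescribe no mark. In every completion, $h_i$ fixes $z$ and has section $\gamma_i$ there.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}\label{sub:proofA}

Let $d_0,d_1,\dots$ be a sequence in $D\smallsetminus\{1\}$ in which every element occurs infinitely often. We construct admissible recursions $\psi_0,\psi_1,\dots$ one after another. Each $\psi_m$ is a completion of some seed in which $d_m$ moves a point, as provided by Lemma~\ref{lem:complete}. We shall meet the following countably many requirements, where $g$ and $H$ are regarded as belonging to depth $n$.
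\begin{enumerate}
\item[$E(n,g)$:] For $g\in\Delta$: at some depth, all stabilised sections of $g$ are elliptic.
\item[$P(n,H)$:] For $H=\langle a^x,b^y\rangle$ with $x,y\in\Gamma$: some projection of $H$ equals $\Gamma$.
\end{enumerate}
Run through a list in which each requirement occurs infinitely often. Suppose that $\psi_0,\dots,\psi_{m-1}$ have been defined. If the next requirement has $n>m$, skip it. Otherwise proceed as follows.

For $E(n,g)$, consider the sum of $\mu(g\|_v)$ over representatives $v$ of the cycles of $g$ at the current depth. If it is positive, apply Lemma~\ref{lem:split} to a stabilised section that is not elliptic, and append a completion of the resulting seed. By \eqref{eq:mu} the sum decreases. After finitely many such steps it is zero. By Lemma~\ref{lem:adm}(1), it stays zero at all greater depths.

For $P(n,H)$, repeated use of Lemma~\ref{lem:adm}(3) gives a vertex $w$ of depth $m$ such that $H_w$ contains conjugates of $a$ and $b$. Append a completion of the seed that Lemma~\ref{lem:enlarge} provides for $H_w$. Then $H_{wz}=\Gamma$.

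The requirements $P(0,H)$ make the process append infinitely many recursions, so every requirement is met. By (R1) we obtain a full tower with all $\Gamma_n=\Delta$, and by restriction a full tower with all $\Gamma_n=\Gamma$. Denote the associated groups of tree automorphisms by $G_n^+$ and $G_n$, and put $G^+=G_0^+$ and $G=G_0$.

\emph{Structure.} By (R1), $G_n=G_{n+1}\wr\Alt(X_n)$ and $G_n^+=G^+_{n+1}\wr\Alt(X_n)$. The rigid layer stabilisers of $G$ and $G^+$ are therefore finite direct powers of $G_n$ and $G_n^+$, which have finite commutator factor groups. By Theorem~\ref{thm:gri}, both $G$ and $G^+$ are just-infinite branch groups.

\emph{Embedding.} An element $d\in D\smallsetminus\{1\}$ is its own section along the path through the marks $z_D$, and it moves a point of $X_m$ for infinitely many $m$. So $D$ embeds into every $G_n^+$. In particular, $L$ embeds into $G$.

\emph{Periodicity.} Suppose that $L$ is periodic. Then all elliptic elements of $\Delta$ have finite order. Given $g\in\Delta$, the requirement $E(0,g)$ yields a layer on which all stabilised sections of $g$ have finite order. So $g$ has finite order in $G^+$.

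\emph{Maximal subgroups.} Suppose that $G\notin\MF$, and let $M\leq\Gamma$ be as in Proposition~\ref{prop:crit}. Then $M$ is transitive on every layer, and it contains elements $g,h$ with $\delta(g)=a$ and $\delta(h)=b$. Choose a depth $n$ at which all stabilised sections of $g$ and $h$ are elliptic.

By Lemma~\ref{lem:adm}(2), some stabilised section of $g$ at depth $n$ has an image under $\delta$ with non-trivial component in $A$. Being elliptic, it is conjugate to $a^{\pm1}$. The conjugating element may be taken in $\Gamma$, which is a retract of $\Delta$. Likewise, some stabilised section of $h$ is conjugate in $\Gamma$ to $b^{\pm1}$.

The projections of $M$ at depth $n$ are conjugate in $\Gamma$. Hence any one of them, say $M_v$, contains a subgroup $H=\langle a^x,b^y\rangle$ with $x,y\in\Gamma$. By $P(n,H)$ there is a vertex $w$ with $M_{vw}\geq H_w=\Gamma$. This contradicts the choice of $M$, so $G\in\MF$. \qed

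\section{Branch $p$-groups with all maximal subgroups of finite index}\label{sec:4}

\subsection{The recursions}

Let $L$ be a finitely generated residually finite $p$-group, which we may assume to be non-trivial. Choose a descending chain of proper normal subgroups $L_n$ of finite index with trivial intersection. Put
\[
P_n=L/L_n,\qquad R_n=P_n*P_n*P_n,\qquad \Gamma_n=L*R_n .
\]
The kernel $F_n$ of the map $R_n\to P_n\times P_n\times P_n$ is a non-abelian free group of $p$-power index. In particular, $R_n$ is residually a finite $p$-group. We write $g\mapsto\overline g$ for the retraction $\Gamma_n\to R_n$.

Our recursions $\psi\colon\Gamma_n\to\Gamma_{n+1}\wr\Sym(X)$ depend on three pieces of data:
\begin{itemize}
\item a normal subgroup $N$ of $R_n$ of $p$-power index with $N\leq F_n$, and we put $X=R_n/N$;
\item a homomorphism $\lambda\colon N\to\Gamma_{n+1}$;
\item four \emph{marks} $y_0,\dots,y_3\in X$ such that the twelve elements $y_j^{-1}y_i$ with $i\neq j$ are distinct.
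\end{itemize}
Fix coset representatives $\tilde x\in R_n$ for $x\in X$, with $\tilde 1=1$. The group $R_n$ acts on $X$ by right multiplication, with sections
\[
r|_x=\lambda\bigl(\tilde x\,r\,(\widetilde{xr})^{-1}\bigr).
\]
The group $L$ acts trivially on $X$. An element $l\in L$ has section $l$ at $y_0$. For $i=1,2,3$, its section at $y_i$ is its image in the $i$th factor $P_{n+1}$ of $R_{n+1}$. Its other sections are trivial. We call such a recursion \emph{standard}.

\begin{lemma}\label{lem:pfull}
A tower of standard recursions is full, and $L$ embeds into its group.
\end{lemma}

\begin{proof}
For $x,x'\in X$, the element $\tilde x^{-1}\tilde x'$ moves $x$ to $x'$ with trivial section. Conjugating $L$ by such elements shows that every projection of $\Gamma_n$ contains all four factors of $\Gamma_{n+1}$. It also shows that
\[
K=\{\gamma\in\Gamma_{n+1}\mid (x:\gamma)\in\psi(\Gamma_n)\}
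\]
is a normal subgroup that does not depend on $x$. It contains $L_{n+1}$, since $\psi(l)=(y_0:l)$ for $l\in L_{n+1}$.

Let $i\neq j$ and $r=\tilde y_j^{-1}\tilde y_i$. By the condition on the marks, the set of marks meets its translate by $r$ only in $y_i$. Hence, for $k,l\in L$,
\[
\psi([k,l^r])=\bigl(y_i:[\,k|_{y_i},\,l|_{y_j}\,]\bigr).
\]
So distinct factors of $\Gamma_{n+1}$ commute modulo $K$. Thus $\Gamma_{n+1}/K$ is a quotient of the finite group $P_{n+1}^4$, and the tower is full.

If $l\in L\smallsetminus L_{n+1}$, then $l$ has a section at depth $n+1$ that is a non-trivial element of a factor of $R_{n+1}$. This section moves every point of $X_{n+1}$.
\end{proof}

\begin{lemma}\label{lem:room}
Let $N_0$ be a normal subgroup of $p$-power index in $F_n$, and let $C>0$. There is a choice of $N\leq N_0$ for which the marks can be chosen one after another, each avoiding an arbitrary set of at most $C\exp(X)$ points.
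\end{lemma}

\begin{proof}
Let $w\in R_n$ have infinite order and put $w_i=w^{2^i}$ for $0\leq i\leq 3$. The twelve elements $w_j^{-1}w_i$ with $i\neq j$ are distinct. Choose a normal subgroup $N_1$ of $R_n$ of $p$-power index, contained in $N_0$, modulo which they remain distinct. Put $N=N_1'N_1^p$. Any choice of points $y_i\in w_iN_1/N$ satisfies the condition on the marks.

We have $\exp(X)\leq p\,|R_n:N_1|$. By Schreier's formula, $|N_1:N|\geq p^{|F_n:N_1|}$. So $|N_1:N|>C\exp(X)$ once $N_1$ has large enough index.
\end{proof}

\subsection{Making elements periodic}

\begin{lemma}\label{lem:ptors}
For every finite set $S\subseteq\Gamma_n$ there is a standard recursion under which all stabilised sections of all elements of $S$ have $p$-power order.
\end{lemma}

\begin{proof}
Take $\lambda$ trivial, and write each $g\in S$ as a word in the letters of $\Gamma_n$. The cycle of $g$ through $x$ reads its letters at the points $x\overline g^{\,k}\overline u$, where $k\in\mathbb Z$ and $u$ is a prefix of $g$. If it reads letters at two points $y$ and $y'$, then
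\[
y'\in y\,\overline u^{-1}\langle\overline g\rangle\,\overline{u'}
\]
for some prefixes $u$ and $u'$. For given $y$, at most $C\exp(X)$ points $y'$ arise in this way, where $C$ depends only on $S$.

By Lemma~\ref{lem:room} we may therefore choose the marks so that no cycle of an element of $S$ reads letters at two different marks. Every stabilised section then lies in a single factor of $\Gamma_{n+1}$, and these factors are $p$-groups.
\end{proof}

\subsection{Enlarging a subgroup}

\begin{lemma}\label{lem:basis}
Let $F$ be a finitely generated free group, let $H\leq F$ be non-cyclic and let $r\geq1$. There are $h_1,\dots,h_r\in H$ and a normal subgroup $N_0$ of $p$-power index in $F$ with the following property. For every normal subgroup $N$ of finite index in $F$ with $N\leq N_0$, the elements $h_i^{e_i}$ are part of a basis of $N$, where $e_i$ is the order of $h_i$ modulo $N$.
\end{lemma}

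\begin{proof}
Choose non-commuting $x,y\in H$ and put $h_i=x^{i+1}y^{i+1}$. No two of these elements commute. By Lyndon and Sch\"utzenberger \cite{LS62}, an equation $x^ky^k=z^m$ with $k,m\geq2$ in a free group forces $x$ and $y$ to commute. So no $h_i$ is a proper power. Thus $\langle h_i\rangle$ is the centraliser of $h_i$, and it is closed in the pro-$p$ topology of $F$.

Let $F$ act on its Cayley tree from the left, and let $\sigma_i$ be the geodesic from $1$ to $h_i$. The axes of distinct $h_i$ have bounded intersection. So there is an edge $\varepsilon_i$ on the axis of $h_i$ that lies on no path $h_j^k\sigma_j$ with $j\neq i$. Being on the axis, it lies on exactly one of the paths $h_i^k\sigma_i$.

There are finitely many triples $(i,j,g)$ with $g\in F$ and $g\varepsilon_i\subseteq\sigma_j$. Choose $N_0$ so that $g\notin\langle h_j\rangle N_0$ for each such triple with $g\notin\langle h_j\rangle$.

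Let $N\leq N_0$ be as in the statement. In the quotient of the tree by $N$, the loop representing $h_j^{e_j}$ is the image of the paths $h_j^k\sigma_j$ for $0\leq k<e_j$. A crossing of the image of $\varepsilon_i$ gives a triple $(i,j,g)$ with $g\in h_j^{-k}N$. Then $g\in\langle h_j\rangle$ by the choice of $N_0$. Hence $i=j$, the element $g$ is unique, and $k$ is determined.

So the $j$th loop crosses the image of $\varepsilon_j$ exactly once and avoids the images of the other $\varepsilon_i$. Deleting these $r$ edges therefore leaves a connected graph, in which we choose a spanning tree. In the associated basis of $N$, the element belonging to $\varepsilon_j$ may be replaced by $h_j^{e_j}$, for every $j$.
\end{proof}

Put $\Phi_n=\Gamma_n'\Gamma_n^p$, a normal subgroup of finite index in $\Gamma_n$.

\begin{lemma}\label{lem:penlarge}
If $H\leq\Gamma_n$ satisfies $H\Phi_n=\Gamma_n$, there is a standard recursion under which the projection of $H$ at the point $1\in X$ is $\Gamma_{n+1}$.
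\end{lemma}

\begin{proof}
The image $\overline H$ maps onto $R_n/R_n'R_n^p$, to which all three factors of $R_n$ contribute. So $\overline H$ is not conjugate into a factor and is not generated by two elements. By the Kurosh subgroup theorem it is not virtually cyclic. Hence $\overline H\cap F_n$ is not cyclic.

Let $\gamma_1,\dots,\gamma_r$ generate $\Gamma_{n+1}$. Apply Lemma~\ref{lem:basis} to $\overline H\cap F_n\leq F_n$, and lift the resulting elements to $h_1,\dots,h_r\in H$. The cycles of the $h_i$ through $1$ read their letters at no more than $C\exp(X)$ points, where $C$ depends only on the words $h_i$. By Lemma~\ref{lem:room}, choose $N\leq N_0$ and marks avoiding all these points.

The elements $\overline h_i^{\,e_i}$ are part of a basis of $N$, so we may choose $\lambda$ with $\lambda(\overline h_i^{\,e_i})=\gamma_i$. Then $h_i\|_1=\gamma_i$ for all $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

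We first observe that in any tower of standard recursions, a subgroup $H\leq\Gamma_0$ with $H\Phi_0=\Gamma_0$ satisfies $H_v\Phi_n=\Gamma_n$ at every vertex $v$ of depth $n$. Indeed, the image of $\Gamma_0$ in $(\Gamma_n/\Phi_n)\wr\Sym(X_0\times\dots\times X_{n-1})$ is a finite $p$-group, so it equals the image of $H$. The claim follows because the projection of $\Gamma_0$ at $v$ is $\Gamma_n$.

Enumerate the elements $g_0,g_1,\dots$ of $\Gamma_0$. Enumerate also the finitely generated subgroups $H^0,H^1,\dots$ of $\Gamma_0$ that supplement $\Phi_0$, with repetitions if necessary. Define the tower inductively as follows.
\begin{itemize}
\item Choose $\psi_{2k}$ by applying Lemma~\ref{lem:ptors} to the stabilised sections of $g_k$ at depth $2k$.
\item Choose $\psi_{2k+1}$ by applying Lemma~\ref{lem:penlarge} to a projection of $H^k$ at depth $2k+1$.
\end{itemize}
By Lemma~\ref{lem:pfull}, the group $G$ of the tower is a finitely generated branch group containing $L$.

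The element $g_k$ acts on the layer of depth $2k+1$ as a permutation of $p$-power order, and its stabilised sections there have $p$-power order. So $G$ is a $p$-group. By Theorem~\ref{thm:gri} it is just-infinite.

Suppose that $G\notin\MF$, and let $M$ be as in Proposition~\ref{prop:crit}. Then $M\Phi_0=\Gamma_0$, so $M$ contains some $H^k$. Hence $M$ has a projection equal to $\Gamma_{2k+2}$, a contradiction. Thus every maximal subgroup of $G$ has finite index. As the finite quotients of $G$ are $p$-groups, every maximal subgroup is normal of index $p$. \qed

\section{Maximal subgroups of infinite index}\label{sec:5}

We return to the groups $G\leq G^+$ of Section~\ref{sub:proofA}.

\begin{lemma}\label{lem:kernel}
If $g\in\Delta$ has trivial image in $G_n^+$, then at some depth all sections of $g$ are trivial in $\Delta$. Consequently, $\delta$ induces isomorphisms from $G_n/G_n'$ and from $G_n^+/(G_n^+)'$ onto $A\times B$.
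\end{lemma}

\begin{proof}
Since $g$ fixes every vertex, its sections are its stabilised sections. By $E(n,g)$ they are all elliptic at some depth $m$, and they have trivial image in $G_m^+$. Every factor of $\Delta$ embeds into $G_m^+$. For $D$ this was shown in Section~\ref{sub:proofA}, and $T$, $A$ and $B$ act faithfully on $X_m$. So these sections are trivial.

By Lemma~\ref{lem:adm}(2) we have $\delta(g)=1$. Thus $\delta$ factors through $G_n^+$, and the second statement follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We have seen that $G^+$ is a finitely generated just-infinite branch group, and that it is periodic if $L$ is.

Let $d\in D\smallsetminus L$, and suppose that $d$ has the same image in $G^+$ as some $\gamma\in\Gamma$. By Lemma~\ref{lem:kernel}, the elements $d$ and $\gamma$ have the same sections at some depth. The sections of $\gamma$ lie in $\Gamma$, whereas one section of $d$ is $d\notin\Gamma$. This contradiction shows that $G\neq G^+$.

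Let $W_n$ be the iterated wreath product of $\Alt(X_0),\dots,\Alt(X_{n-1})$ acting on the $n$th layer. By Lemma~\ref{lem:kernel}, the inclusion induces isomorphisms
\[
G/\Rist_G(n)'\ \cong\ (A\times B)\wr W_n\ \cong\ G^+/\Rist_{G^+}(n)'.
\]
By Theorem~\ref{thm:gri}, these finite quotients are cofinal among the finite quotients of $G$ and of $G^+$, respectively. So the inclusion induces an isomorphism of profinite completions.

As $G^+$ is finitely generated, $G$ lies in a maximal subgroup of $G^+$. This subgroup maps onto every finite quotient of $G^+$, so it has infinite index.
\end{proof}

Both constructions use a new recursion at every layer, so the groups they produce have no reason to be self-similar.

\begin{question}
Is there a finitely generated self-similar branch group in $\MF$ that contains a non-abelian free subgroup?
\end{question}

\end{document}
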